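# The Kwong–Miao monotonicity formula from the equality of mixed partials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kwong and Miao found a weighted curvature integral that is monotone along inverse curvature flows in Euclidean space. We give a short proof of their theorem, including the equality case, without tensor calculus. Every integral identity needed follows from $\partial_t\partial_sV=\partial_s\partial_tV$, where $V(s,t)$ is a weighted volume enclosed by the parallel hypersurface at distance $s$ and time $t$.

## 1. The theorem and what is new

Hypersurfaces $\Sigma\subset\mathbb R^{m+1}$ are smooth, closed and connected. Write $X$ for the position vector from an arbitrary origin $O$, $\nu$ for the outward unit normal, and $\kappa_1,\dots,\kappa_m$ for the principal curvatures. Define $H_j$ and $\sigma_j$ by

$$\prod_{i=1}^m(1+s\kappa_i)=\sum_{j=0}^m H_js^j=\sum_{j=0}^m\binom mj\sigma_js^j,$$

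and let both be zero for other values of $j$. Fix $2\le k\le m$ and put

$$r=|X|,\qquad u=\langle X,\nu\rangle,\qquad I_j=\int\sigma_j,\qquad W=\int(r^2\sigma_k-\sigma_{k-2}).$$

Unmarked integrals are taken over the hypersurface with its area measure. A prime denotes $d/dt$.

**Theorem** (Kwong–Miao [KM, Theorem 1]). *Let $\Sigma_t$, for $t$ in an open interval, be a smooth solution of $\partial_tX=(\sigma_{k-1}/\sigma_k)\,\nu$. Then*

$$Q_k=I_{k-1}^{-\frac{m-k}{m-k+1}}\,W$$

*is nonincreasing in $t$. It is constant if and only if every $\Sigma_t$ is a round sphere.*

No convexity or star-shapedness is assumed.

**Previous proofs.** The main work in [KM] is to differentiate $\int r^2\sigma_k$ and $I_j$. That computation uses:

- the evolution equation of the shape operator;
- the Newton tensors and three trace identities for them;
- the vanishing of their divergence, which rests on the Codazzi equations;
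- two integrations by parts and the relation between the ambient and intrinsic Hessians.

The Hsiung–Minkowski formula [H] is then quoted, and Newton's inequalities finish the proof.

This method of computing variations goes back to Reilly [R]. Later work on weighted inequalities [WZ, Wu, KW] relies on the same variation formula. The most compact derivation I know is in [Wu, §2]. Like the one in [KW, §2], it uses the curvature evolution equation and the divergence-free Newton tensors. I know of no earlier proof of the theorem that avoids them.

**What is new.** The contribution is the proof. A single use of the equality of mixed partials replaces all four items above, and also proves the Hsiung–Minkowski formula. No derivative of a curvature or of the speed is computed, and even the first variation of area is not assumed. The final appeal to Newton's inequalities is as in [KM].

Expanding along parallel hypersurfaces is Steiner's idea. It is a classical route to the Minkowski formulas (see [MR]), as is varying by dilations. Xu [X] recently used a Steiner formula for a weighted volume in space forms, for a different purpose.

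**Facts used.** Besides calculus, we use two textbook facts, both also used in [KM].

1. *Newton's inequalities* ([HLP, §§2.22, 4.3]; see also [C]). For real $\kappa_1,\dots,\kappa_m$ and $1\le j<m$, we have $\sigma_j^2\ge\sigma_{j-1}\sigma_{j+1}$. If equality holds and $\sigma_{j+1}\neq0$, then $\kappa_1=\dots=\kappa_m$.
2. A closed connected totally umbilic hypersurface of $\mathbb R^{m+1}$, $m\ge2$, is a round sphere.

## 2. Proof

In Steps 1 and 2, $\Sigma_t$ is any smooth family of hypersurfaces and $F=\langle\partial_tX,\nu\rangle$ is its normal speed.

### Step 1. Mixed partials

**Lemma.** *Let $f$ be a polynomial on $\mathbb R^{m+1}$, and write*

$$P=f(X+s\nu)\prod_{i=1}^m(1+s\kappa_i)=\sum_jp_js^j .$$

*Then for all $j\geq0$,*

$$\Big(\int p_j\Big)'=(j+1)\int Fp_{j+1}.\tag{1}$$

*Proof.* For $t$ near a given time and $|s|$ small, $X+s\nu$ is an embedding. Let $V(s,t)$ be the integral of $f$ over the region it encloses.

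The differential of $X+s\nu$ multiplies the $i$-th principal direction by $1+s\kappa_i$. So this parallel hypersurface has unit normal $\nu$, and its area element is $\prod(1+s\kappa_i)$ times that of $\Sigma_t$. Its normal speed is $1$ when $s$ varies. Its normal speed is $F$ when $t$ varies, because $\langle\partial_t\nu,\nu\rangle=0$.

By the Leibniz rule, the derivative of the integral of $f$ over a moving region is the boundary integral of $f$ times the normal speed. Hence

$$\partial_sV=\int P,\qquad \partial_tV=\int FP .$$

Both are smooth in $(s,t)$, so $\partial_t\int P=\partial_s\int FP$. Compare the coefficients of $s^j$. ∎

### Step 2. The weights $1$ and $|x|^2$

Take $f=1$, so that $p_j=H_j$. Since $(j+1)\binom m{j+1}=(m-j)\binom mj$, equation (1) reads

$$I_j'=(m-j)\int F\sigma_{j+1}\qquad(0\le j\le m).\tag{2}$$

The dilations $e^t\Sigma$ of a fixed hypersurface have $F=u$, and they multiply $I_j$ by $e^{(m-j)t}$. For this family, (2) is the Hsiung–Minkowski formula

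$$I_j=\int u\,\sigma_{j+1}\qquad(0\le j<m).\tag{3}$$

Now take $f=|x|^2$. Since $|X+s\nu|^2=r^2+2us+s^2$, we have

$$p_j=r^2H_j+2uH_{j-1}+H_{j-2}.$$

By (3), the last two terms of $p_k$ integrate to constant multiples of $I_{k-2}$. Thus

$$W=\binom mk^{-1}\int p_k-aI_{k-2}$$

for a constant $a=a(m,k)$. Differentiate using (1) and (2), and collect the multiples of $F\sigma_{k-1}$. This gives

$$W'=\int F\,\big[(m-k)\,r^2\sigma_{k+1}+2(k+1)\,u\sigma_k-c\,\sigma_{k-1}\big]\tag{4}$$

for a constant $c=c(m,k)$. To find $c$, apply (4) to the spheres of radius $t$ about $O$, on which $W\equiv0$. At $t=1$ we get

$$c=(m-k)+2(k+1)>0.\tag{5}$$

### Step 3. The flow

Now let $F=\sigma_{k-1}/\sigma_k$. The flow equation presupposes that $\sigma_k$ never vanishes.

We first recall why $\sigma_1,\dots,\sigma_k>0$, so that in particular $Q_k$ is defined. The set $U\subset\Sigma_t$ where this holds is open. It contains any point farthest from $O$, since all $\kappa_i$ are positive there. On $U$, Newton's inequalities make $\log\sigma_j$ concave in $j\in\{0,\dots,k\}$, so $\sigma_j\ge\sigma_k^{j/k}$. As $|\sigma_k|$ has a positive minimum, $U$ is also closed. Hence $U=\Sigma_t$.

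Since $F\sigma_k=\sigma_{k-1}$, equations (2) and (3) give

$$I_{k-1}'=(m-k+1)I_{k-1},\qquad \int Fu\sigma_k=I_{k-2}.$$

Together with (4) and (5), these yield

$$
\begin{aligned}
I_{k-1}^{\frac{m-k}{m-k+1}}\,Q_k'
&=W'-(m-k)W\\
&=-(m-k)\int r^2\,\frac{\sigma_k^2-\sigma_{k-1}\sigma_{k+1}}{\sigma_k}
\;-\;c\int\frac{\sigma_{k-1}^2-\sigma_{k-2}\sigma_k}{\sigma_k}.
\end{aligned}\tag{6}
$$

The first term is absent when $k=m$. By Newton's inequalities both terms are nonpositive, so $Q_k'\le0$.

If $Q_k'(t)=0$, then $\sigma_{k-1}^2=\sigma_{k-2}\sigma_k$ everywhere on $\Sigma_t$. Since $\sigma_k>0$, the hypersurface $\Sigma_t$ is totally umbilic, hence a round sphere. Conversely, both terms in (6) vanish on a round sphere with any centre. So $Q_k$ is constant if and only if every $\Sigma_t$ is a round sphere. ∎

## 3. Remarks

Neither remark is needed for the proof.

**A check on the constant.** Expanding the binomial coefficients in Step 2 gives

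$$a=1+\frac{2k}{m-k+1}+\frac{k(k-1)}{(m-k+1)(m-k+2)},$$

$$c=(m-k+2)\,a-\frac{k(k+1)}{m-k+1}=m+k+2.$$

This agrees with (5).

**Immersions.** The proof also covers immersed hypersurfaces with a unit normal that points away from $O$ at a farthest point. Choose an $m$-form $\omega$ with $d\omega=f\,dx^1\wedge\dots\wedge dx^{m+1}$, and define $V=\int_\Sigma(X+s\nu)^*\omega$. Cartan's formula and Stokes' theorem give the same expressions for $\partial_sV$ and $\partial_tV$. The rest is unchanged.
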